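# Mass and the enlarged Newtonian κ-spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mass generator is added to the $\tilde\kappa$-Galilei Hopf algebra by means of a noncentral extension. The resulting bicrossproduct acts on an enlarged Newtonian spacetime, whose covariant calculus makes the additional one-form of de Azcárraga and Pérez Bueno the differential of a coordinate $\chi$. Neither algebra has polynomial growth, and this is shown to be unavoidable. In two or more space dimensions, $\chi$ and a space coordinate generate a free algebra in every enlarged spacetime, and every bialgebra extension carrying the mass contains a free algebra built from the boosts. In no dimension can a finite-dimensional Lie bialgebra carry the mass.

## 1. Introduction

Nonrelativistic quantum mechanics requires the extension of the Galilei algebra by the mass [1], so a deformation of Galilean symmetry should also have such an extension. The $\kappa$-Poincaré algebra [2,3] contracts, for $\kappa=\tilde\kappa/c$, to the $\tilde\kappa$-Galilei algebra $\mathcal G_{\tilde\kappa}$ [4]. De Azcárraga and Pérez Bueno [5] found a covariant calculus on its spacetime $\mathcal N_{\tilde\kappa}$ which, like that of Sitarz [6], contains an additional one-form $\varphi$. In the relativistic case, and for a milder Galilean limit, they showed that $\varphi=d\chi$, with $\chi$ dual to a central generator. For $\mathcal G_{\tilde\kappa}$ their contraction produces neither an extended algebra nor an enlarged spacetime, and they suggested that there is no cocycle extension.

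Later work supported this for extensions by a single generator. An ansatz for the dual Hopf algebra was found to be inconsistent in [7]. Gonera, Kosiński, Maślanka and Tarlini [8] constructed the massive projective representations. They proved that these cannot be made into ordinary ones by adjoining one unitary element to the quantum group, if the standard classical limit is required.

We shall treat extensions of any size, central or not, in $n\ge1$ space dimensions. With the definitions of Sec. 2, the results are as follows.

**(A)** *There is a massive extension $\tilde{\mathcal G}$ of $\mathcal G_{\tilde\kappa}$ which is a bicrossproduct Hopf algebra. It acts on an enlarged spacetime $\tilde{\mathcal N}\supset\mathcal N_{\tilde\kappa}$ with a bicovariant and $\tilde{\mathcal G}$-covariant calculus. This calculus extends that of [5], has the differentials of the coordinates as a basis, and satisfies $\varphi=d\chi$* (Secs. 3 and 4).

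**(B)** *Let $\mathcal E$ be any massive extension and $\mathcal A$ any enlarged spacetime for it. If $n\ge2$, then $x_1$ and $\chi$ freely generate a subalgebra of $\mathcal A$. Likewise $\hat V_1$ and $[\hat V_1,\hat V_2]$ freely generate a subalgebra of $\mathcal E$, for any lifts $\hat V_i$ of the boosts. If $n=1$, both $\mathcal A$ and $\mathcal E$ have infinite Gelfand–Kirillov dimension* (Secs. 5 and 6).

**(C)** *A Lie bialgebra which projects onto the $\tilde\kappa$-Galilei Lie bialgebra, and on which the mass cocycle becomes a coboundary, is infinite-dimensional. For $n\ge2$ it contains a free Lie algebra on two generators* (Sec. 7).

Our constructions use Majid's bicrossproducts [9], the duality of [3] and the calculi of Woronowicz [10]. Infinite extensions of the undeformed Galilei algebra, including free ones, appear in [11]. For $n=1$ the algebra $\tilde{\mathcal G}$ is not new: up to conventions, it is the variant $\mathcal K_1$ [12] of the Connes–Moscovici Hopf algebra [13], a deformed Heisenberg quotient of which was studied in [14]. The proof of freeness relies on the Casimir argument of Gabber and Kac [15], recalled in Appendix A.

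## 2. $\mathcal G_{\tilde\kappa}$, its spacetime and massive extensions

We work over $\mathbb C$, rescale so that $\tilde\kappa=m=1$, and write $\mathcal G$, $\mathcal N$ for $\mathcal G_{\tilde\kappa}$, $\mathcal N_{\tilde\kappa}$. The algebra $\mathcal G$ is generated by the rotations $J_{ij}\in so(n)$, the boosts $V_i$, and the commuting translations $X_i$, $K^{\pm1}$. Here $K=\exp(-X_t)$ is a rotation scalar. It acts unipotently on the spacetimes constructed below, so $X_t$ may be adjoined if desired. The remaining relations are

$$[J_{ij},V_k]=\delta_{ik}V_j-\delta_{jk}V_i,\quad [J_{ij},X_k]=\delta_{ik}X_j-\delta_{jk}X_i,\quad [V_i,K]=-X_iK,\tag{2.1}$$

$$[V_i,X_j]=\tfrac12\delta_{ij}\mathbf X^2-X_iX_j,\qquad [V_i,V_j]=0.\tag{2.2}$$

The $J_{ij}$ are primitive, $K$ is group-like, and

$$\Delta X_i=X_i\otimes1+K\otimes X_i,\qquad \Delta V_i=V_i\otimes1+K\otimes V_i+X_j\otimes J_{ij}.\tag{2.3}$$

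The spacetime $\mathcal N$ has relations $[x_i,x_j]=0$, $[x_i,t]=x_i$. It is a $\mathcal G$-module algebra in which $x_i$ is a vector and

$$K\triangleright t=t-1,\qquad X_i\triangleright x_j=\delta_{ij},\qquad V_i\triangleright x_j=-\delta_{ij}t.\tag{2.4}$$

Unlisted actions on generators are given by the counit. The calculus of [5], eq. (3.16), has $V_i\triangleright\varphi=dx_i$ and

$$\begin{gathered}[t,dt]=dt,\qquad [t,dx_i]=0,\qquad [t,\varphi]=-\varphi,\\ [x_i,dt]=dx_i,\qquad [x_i,dx_j]=-\delta_{ij}\varphi,\qquad [x_i,\varphi]=0.\end{gathered}\tag{2.5}$$

Let $W$ have basis $1,t,x_i,\chi$, and let $W_0$ be the span of $1,t,x_i$. Then $\mathcal G$ acts on $W_0$, and on $W/\mathbb C1$ identified with the span of $dt,dx_i,\varphi$. These actions do not come from an action on $W$, since they force $[V_i,X_j]\triangleright\chi=-\delta_{ij}$, in conflict with (2.2). This discrepancy is the mass cocycle.

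A *massive extension* is a bialgebra $\mathcal E$ with a bialgebra surjection $\pi:\mathcal E\to\mathcal G$ and an action on $W$ which induces, through $\pi$, the above actions on $W_0$ and $W/\mathbb C1$. An *enlarged spacetime* for $\mathcal E$ is a nonzero unital $\mathcal E$-module algebra $\mathcal A$ with a module map $W\to\mathcal A$ taking $1$ to $1$. No commutation relations are assumed in $\mathcal A$.

These definitions cover the extensions sought in [5]. Suppose that the relations of $\mathcal G$ are modified by adding $-\delta_{ij}\Xi$ to $[V_i,X_j]$, and otherwise only by products of a central $\Xi$ with elements of zero counit. Then $\Xi\triangleright\chi=1$, $\Xi\triangleright W_0=0$ completes the action on $W$.

They are also forced by the exactness of $\varphi$. Suppose that an $\mathcal E$-covariant calculus extends (2.5), with $\varphi=d\chi$ and $\ker d=\mathbb C1$. Then $d(h\triangleright\chi)=\pi(h)\triangleright\varphi$ fixes $h\triangleright\chi$ up to a constant, so $W$ is a module of the required kind.

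## 3. The extended algebra $\tilde{\mathcal G}$ and its bicrossproduct structure

Let $\mathfrak l$ be the semidirect sum of $so(n)$ and the *free* Lie algebra on $V_1,\dots,V_n$. Let

$$\mathcal T=\mathbb C[K^{\pm1},X_i,\Xi_w],$$

where $w$ runs over all words in the letters $1,\dots,n$, and put $\Xi=\Xi_\emptyset$. We let $\mathfrak l$ act on $\mathcal T$ by derivations. The rotations act on the tensor indices, and

$$[V_i,K]=-X_iK,\quad [V_i,X_j]=\delta_{ij}\left(\tfrac12\mathbf X^2-\Xi\right)-X_iX_j,\quad [V_i,\Xi_w]=\Xi_{iw}.\tag{3.1}$$

Since the boosts are free, the only consistency condition is rotation covariance, which is evident. We define $\tilde{\mathcal G}$ as the smash product of $\mathcal U(\mathfrak l)$ and $\mathcal T$. It is generated by $J_{ij},K^{\pm1}$, of degree $0$, and $V_i,X_i$, of degree $1$. In this grading $\Xi_w$ has degree $|w|+2$.

We keep the coproducts of Sec. 2 and add

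$$\Delta\Xi=\Xi\otimes1+K^2\otimes\Xi,\qquad \Delta\Xi_{iw}=[\Delta V_i,\Delta\Xi_w].\tag{3.2}$$

Let us check that this gives a Hopf algebra. The $\Delta V_i$ form a vector, so $\Delta$ is defined on $\mathcal U(\mathfrak l)$. Commutation with $\Delta V_i$ preserves the commutative algebra $\mathcal T\otimes\mathcal T$, so $\Delta$ is defined on $\mathcal T$ and is rotation covariant. It clearly respects the first and third relations in (3.1). For the second,

$$\begin{aligned}[\Delta V_i,\Delta X_j]={}&[V_i,X_j]\otimes1+K^2\otimes[V_i,X_j]\\&+\delta_{ij}KX_l\otimes X_l-KX_i\otimes X_j-KX_j\otimes X_i,\end{aligned}\tag{3.3}$$

which is the coproduct of its right-hand side. Coassociativity and the counit property need only be checked on $J,K,X,V$, where the calculation is the same as in $\mathcal G$. The antipode exists because $\tilde{\mathcal G}$ is a nonnegatively graded bialgebra whose part of degree zero is a Hopf algebra.

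For all $y\in\mathfrak l$ we have

$$\Delta y=y\otimes1+\beta(y),\qquad \beta(y)\in\mathcal T\otimes\mathfrak l,\tag{3.4}$$

since this holds for the generators and is preserved by commutators. Thus $\tilde{\mathcal G}$ is the bicrossproduct of $\mathcal U(\mathfrak l)$ and $\mathcal T$, with right action $q\triangleleft y=[q,y]$ and left coaction $\beta$. Setting $\Xi_w=0=[V_i,V_j]$ gives the projection $\pi:\tilde{\mathcal G}\to\mathcal G$.

Two other quotients are of physical interest. The substitutions

$$\Xi=-\frac{1-K^2}{2c^2},\qquad [V_i,V_j]=-\frac{J_{ij}}{c^2}$$

give the $\kappa$-Poincaré Hopf algebra with $\kappa=\tilde\kappa/c$, for every $c$, and they tend to $\pi$ as $c\to\infty$. The substitutions $\Xi=-MK^2$, $[V_i,V_j]=0$ give the algebra of a particle of mass $M$ found in [8]. Its representations are therefore ordinary representations of the Hopf algebra $\tilde{\mathcal G}$, and have tensor products.

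## 4. The enlarged spacetime $\tilde{\mathcal N}$ and its differential calculus

Let $t,x_i,\chi_w$ be the primitive functionals on $\mathcal T$ dual to $1-K,X_i,\Xi_w$, with the corresponding degrees, and put $\chi=\chi_\emptyset$. They span a graded Lie algebra $\mathfrak n$. The algebra $\mathcal T$ is an increasing union of coordinate rings of connected algebraic groups. Hence the subalgebra $\tilde{\mathcal N}\subset\mathcal T^*$ generated by $\mathfrak n$ is $\mathcal U(\mathfrak n)$, and its pairing with $\mathcal T$ is nondegenerate. From (2.3) and (3.2),

$$[x_i,x_j]=0,\qquad [x_i,t]=x_i,\qquad [\chi,t]=2\chi.\tag{4.1}$$

We have $\tilde{\mathcal G}=\mathcal T\oplus\mathfrak l\tilde{\mathcal G}$, and the right ideal $\mathfrak l\tilde{\mathcal G}$ is a coideal by (3.4). Extending functionals by zero on it, the rule $\langle h\triangleright f,g\rangle=\langle f,gh\rangle$ makes $\mathcal T^*$ a module algebra. For $a\in\mathfrak n$, $q\in\mathcal T$ and $y\in\mathfrak l$ it gives

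$$q\triangleright a=\epsilon(q)a+\langle a,q\rangle1,\qquad \langle y\triangleright a,q\rangle=\langle a,[q,y]\rangle.\tag{4.2}$$

Thus $\tilde{\mathcal N}$ is stable. We recover (2.4) and find

$$V_i\triangleright\chi=x_i,\qquad V_i\triangleright\chi_{jw}=-\delta_{ij}\chi_w,\qquad \Xi\triangleright\chi=1.\tag{4.3}$$

So $\tilde{\mathcal G}$ is a massive extension and $\tilde{\mathcal N}$ is an enlarged spacetime. An element of $\tilde{\mathcal G}$ of degree $k$ lowers degrees by $k$.

To construct the calculus, attach to each basis element $a$ of $\mathfrak n$ an element $q_a\in\mathcal T$:

$$q_t=K^{-1},\quad q_{x_i}=K^{-1}X_i,\quad q_\chi=K^{-1}\left(\Xi-\tfrac12\mathbf X^2\right),\quad q_{\chi_{iw}}=[V_i,q_{\chi_w}].\tag{4.4}$$

Modulo products of two elements of positive degree, $q_{\chi_w}$ equals $K^{-1}\Xi_w$. Hence $\langle a,q_b\rangle=\delta_{ab}$. By (3.1),

$$[V_i,q_t]=q_{x_i},\qquad [V_i,q_{x_j}]=-\delta_{ij}q_\chi,$$

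so the span $\mathcal Q$ of the $q_a$ is the $\mathfrak l$-module generated by $K^{-1}$. Commutation with (3.4) preserves $\mathcal T\otimes\mathcal Q$, which contains $\Delta K^{-1}$. Therefore

$$\Delta q_a=\sum_bT_{ab}\otimes q_b,\qquad \Delta T_{ab}=\sum_cT_{ac}\otimes T_{cb},\qquad \epsilon(T_{ab})=\delta_{ab},$$

where $T_{at}=q_a$ and $\deg T_{ab}=\deg a-\deg b$.

Let $\Gamma$ be the free right $\tilde{\mathcal N}$-module on symbols $\theta^a$, and set

$$f\theta^b=\sum_a\theta^a\,(T_{ab}\triangleright f),\qquad df=[f,\theta^t]=\sum_a\theta^a\,\big((q_a-\epsilon(q_a))\triangleright f\big).\tag{4.5}$$

The sums are finite by degree. The form of $\Delta T_{ab}$ makes $\Gamma$ a bimodule, and $d$ is a derivation. By (4.2),

$$da=\theta^a,\qquad [a,db]=\sum_c\langle a,T_{cb}\rangle\,dc.\tag{4.6}$$

The coefficients are constants and the coordinates are primitive, so declaring the $da$ left and right invariant makes the calculus bicovariant. If $df=0$, all the $q_a$ act on $f$ through the counit. Together with $K$ they generate $\mathcal T$, so $f$ is constant.

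For covariance under $\tilde{\mathcal G}$, consider the surjection $\tilde{\mathcal N}\otimes\tilde{\mathcal N}\to\Gamma$, $f\otimes g\mapsto f\,dt\,g$. Its kernel is the common kernel of the maps $\Phi_q(f\otimes g)=(q\triangleright f)g$, $q\in\mathcal Q$. For $h$ in $\mathcal T$ or $\mathfrak l$, the commutativity of $\mathcal T$ and (3.4) give $[q\otimes1,\Delta h]=[q,h]\otimes1$. Hence

$$\Phi_q(h\triangleright u)=h\triangleright\Phi_q(u)+\Phi_{[q,h]}(u),\qquad [q,h]\in\mathcal Q.$$

The kernel is thus stable, and $\Gamma$ inherits an action for which $d$ and both multiplications are equivariant.

It remains to compare with (2.5). We have

$$\Delta q_{x_i}=q_{x_i}\otimes q_t+1\otimes q_{x_i},\qquad \Delta q_\chi=q_\chi\otimes q_t-X_i\otimes q_{x_i}+K\otimes q_\chi.$$

Commuting the last expression with $\Delta V_j$ gives $T_{\chi_j\chi}=KX_j-X_jK=0$. Substitution in (4.6) now yields the six relations (2.5) with $\varphi=d\chi$. This proves (A).

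## 5. Commutation properties of the additional coordinate

Let $\mathcal N_{\min}$ be the subalgebra of $\tilde{\mathcal N}$ generated by $t,x_i,\chi$. It is again an enlarged spacetime. Let $\Sigma$ be the vector representation of $so(n)$, regarded as a $\mathcal G$-module with $V_i=X_i=0$ and $K=1$.

On $\tilde{\mathcal N}\otimes\Sigma$ we have the action of $\tilde{\mathcal G}$ and the left multiplications by $a\in\mathfrak n$. By (2.3) and (4.2), these operators satisfy

$$[V_i,a]=V_i\triangleright a+\langle a,K\rangle V_i+\langle a,X_j\rangle J_{ij}.\tag{5.1}$$

Put $D=-t$. Then $V_i,x_i$ are vectors, $D,\chi$ are scalars, and

$$\begin{gathered}[V_i,x_j]=\delta_{ij}D+J_{ij},\qquad [V_i,\chi]=x_i,\\ [D,V_i]=-V_i,\qquad [D,x_i]=x_i,\qquad [D,\chi]=2\chi.\end{gathered}\tag{5.2}$$

**a) Two or more space dimensions.** We show that *$x_1$ and $\chi$ freely generate a subalgebra of $\mathcal N_{\min}$, and that $V_1$ and $[V_1,V_2]$ freely generate an algebra of operators on $\mathcal N_{\min}\otimes\Sigma$.*

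The Jacobi identity and (5.2) give $[[V_1,V_2],x_k]=0$ and $[[V_1,V_2],\chi]=2J_{12}$. Define

$$\begin{aligned}E_1&=\tfrac12(V_1-\mathrm iV_2),& F_1&=x_1+\mathrm ix_2,& H_1&=D+\mathrm iJ_{12},\\ E_2&=\mathrm i[V_1,V_2],& F_2&=\chi,& H_2&=2\mathrm iJ_{12},\end{aligned}$$

and $Z=\frac12(x_1-\mathrm ix_2)$. The $H_r$ commute, $Z$ is an eigenvector of each $\operatorname{ad}H_r$, and

$$\begin{gathered}[H_r,E_s]=A_{rs}E_s,\qquad [H_r,F_s]=-A_{rs}F_s,\qquad A=\begin{pmatrix}-2&-2\\-2&0\end{pmatrix},\\ [E_r,F_r]=H_r,\qquad [E_2,F_1]=0,\qquad [E_1,F_2]=Z,\qquad [E_r,Z]=0,\end{gathered}\tag{5.3}$$

with no summation. For $Z=0$ these are the relations of the algebra $\tilde{\mathfrak g}(A)$ of Appendix A.

Let $u,u'$ be words of the same total weight $k$ in two letters of weights $1$ and $2$, and give $Z$ weight $1$. Using (5.3), move the $E$'s in $u'(E)u(F)$ to the right and the $H$'s to the middle. Each resulting term is a word in $F_1,F_2,Z$, times a polynomial in the $H_r$, times a word in the $E_r$. The two words have equal weight. Hence

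$$u'(E)\,u(F)=B_{u'u}(H_1,H_2)+\text{terms ending in some }E_r.\tag{5.4}$$

A factor $Z$, once produced, never disappears in this process. So $B$ is the matrix obtained for $Z=0$, and $\det B(1,2)\ne0$ by Appendix A.

Choose $0\ne\sigma\in\Sigma$ with $\mathrm iJ_{12}\sigma=\sigma$. The $E_r$ annihilate $p(t)\otimes\sigma$ by degree, so

$$u'(E)\,\big(u(F)p(t)\otimes\sigma\big)=B_{u'u}(1-t,2)\,p(t)\otimes\sigma.$$

Since $\det B(1-t,2)\ne0$, the elements $u(F)t^j$ are linearly independent, and so are the operators $u'(E)$.

To return to Cartesian components, use the complex rotation $\lambda^{\mathrm iJ_{12}}$, $\lambda\in\mathbb C^*$. It fixes $t$ and $\chi$, and takes $x_1$ to a multiple of $F_1+2\lambda^{-2}Z$. Linear independence of finitely many words is an open condition, so it persists for large $\lambda$. Rotating back, the words in $x_1,\chi$ are independent. The same rotation fixes $E_2$ and takes $V_1$ to a multiple of $E_1+\frac12\lambda^2(V_1+\mathrm iV_2)$. Taking $\lambda$ small proves the statement about the boosts.

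**b) One space dimension.** Here $\mathfrak n$ has dimension one in each degree. By (2.4) and (4.3), $V$ maps degree $k\ge1$ bijectively onto degree $k-1$. Define $\ell_k\in\mathfrak n$ by $\ell_0=D$ and $V\triangleright\ell_k=(k+1)\ell_{k-1}$, and put $\ell_{-1}=V$. By (5.1), $[V,\ell_k]=(k+1)\ell_{k-1}$ for $k\ge0$. Applying $\operatorname{ad}V$ and inducting on $j+k$, we obtain

$$[\ell_j,\ell_k]=(k-j)\ell_{j+k}.\tag{5.5}$$

Thus *$\mathfrak n$ is the Lie algebra of polynomial vector fields on the line which vanish at the origin.* It is generated by $\ell_0=-t$, $\ell_1=2x$ and $\ell_2=6\chi$, so $\mathcal N_{\min}=\tilde{\mathcal N}$. If $K$ is read as the derivative $f'$ of a diffeomorphism and $\operatorname{ad}V$ as differentiation, (3.1) gives $X=-f''/f'$, and the mass $\Xi$ is the Schwarzian derivative of $f$.

**c) A relation involving all the space coordinates.** One might expect from a) that for $n\ge2$ the only relations among $x_1,\dots,x_n,\chi$ are $[x_i,x_j]=0$. *This stronger statement is false.*

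The Lie algebra with just those relations is the semidirect sum of the span of the $x_i$ and the free Lie algebra on the space $Y$ with basis $(\operatorname{ad}x)^\alpha\chi$, $\alpha$ a multi-index. By (4.3) and (5.1), an element of $\mathfrak n$ of degree at least two vanishes if it commutes with all the $V_i$.

Map $Y$ to the polynomials in $\mathbf v\in\mathbb C^n$ by $(\operatorname{ad}x)^\alpha\chi\mapsto\xi^\alpha1$, where

$$\xi_i=v_i(\mathbf v\cdot\partial+2)-\tfrac12\mathbf v^2\partial_i.$$

The $\xi_i$ commute, and $\partial_i,\xi_j$ obey the first relation in (5.2) with $D=\mathbf v\cdot\partial+2$. So the $Y$-component of $\operatorname{ad}V_i$ corresponds to $\partial_i$. If the map is not injective, a kernel element of least degree commutes with all the $V_i$ and is already a new relation. Otherwise the map is bijective by dimension count, and $[V_i,y]=\partial_iy+y(0)x_i$ for $y\in Y$.

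The cubic Lie elements of $Y^{\otimes3}$ are then the polynomials in $(\mathbf v,\mathbf p,\mathbf q)$ which are symmetric under reversal and have zero cyclic sum. With $\mathsf a=(\mathbf v-\mathbf p)^2$, $\mathsf b=(\mathbf v-\mathbf q)^2$ and $\mathsf c=(\mathbf p-\mathbf q)^2$, a nonzero example is

$$R_3=6\mathsf b^2-3\mathsf a^2-3\mathsf c^2+8\mathsf{ac}-4\mathsf{ab}-4\mathsf{bc}.$$

The derivative terms in $[V_i,R_3]$ cancel by translation invariance. In the others, move $x_i$ to the middle position. The terms in which it survives cancel by the cyclic identity, leaving

$$[V_i,R_3]=\xi_i^{(\mathbf p)}R_3(0,\mathbf p,\mathbf q)-(\mathbf p\leftrightarrow\mathbf q)=Pp_i-(\mathbf p\leftrightarrow\mathbf q),$$

where now $\mathbf v=0$ and $P=-12\mathsf a^2+8\mathsf b^2-12\mathsf c^2+32\mathsf{ac}-16\mathsf{ab}$. The antisymmetric polynomial

$$R_2(\mathbf p,\mathbf q)=2(\mathsf a-\mathsf b)\left[\mathsf a^2+3\mathsf{ab}+\mathsf b^2+3\mathsf c^2-4\mathsf c(\mathsf a+\mathsf b)\right]$$

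is a quadratic Lie element with $2\partial_{\mathsf a}R_2=-P$ and $R_2(0,\mathbf q)=0$. Hence $[V_i,R_3+R_2]=0$ for all $i$, and $R_3+R_2=0$ is a nontrivial relation of degree ten.

## 6. General massive extensions

Let $\mathcal E$ and $\mathcal A$ now be arbitrary. Let $\mathcal F$ be the free algebra on $t,x_i,\chi$, with degrees $0,1,2$. It is the tensor algebra of $W$ with the two units identified, so both $\mathcal E$ and $\tilde{\mathcal G}$ act on it. The natural maps $\mathcal F\to\mathcal A$ and $\mathcal F\to\mathcal N_{\min}$ are equivariant for $\mathcal E$ and $\tilde{\mathcal G}$ respectively.

For each generator $g=J_{ij},K^{\pm1},X_i,V_i$ of $\tilde{\mathcal G}$, choose $\hat g\in\mathcal E$ with the same image in $\mathcal G$. We claim that *on $\mathcal F$ and on $\mathcal F\otimes\Sigma$ the operator $\hat g-g$ lowers the degree by at least two.*

Let $U\in\operatorname{End}W$ send $\chi$ to $1$ and $W_0$ to zero. Elements of $\mathcal E$ and $\tilde{\mathcal G}$ with the same image in $\mathcal G$ agree on $W_0$ and on $W/\mathbb C1$, so on $W$ they differ by a multiple of $U$. Both actions therefore take values in the space $\mathcal B$ of operators which do not raise the degree, and they induce the same linear map $\mathcal G\to\mathcal B/\mathbb CU$.

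Both projections onto $\mathcal G$ preserve coproducts. On $W^{\otimes k}$, the difference $\hat g-g$ therefore lies in the kernel of $\mathcal B^{\otimes k}\to(\mathcal B/\mathbb CU)^{\otimes k}$. This kernel is spanned by tensor products with a factor $U$, which lowers the degree by two. A further tensor factor $\Sigma$ does not affect the argument, and the claim follows.

The generators have degree at most one. Consequently, for a homogeneous noncommutative polynomial $q$ of degree $k$,

$$q(\hat g)=q(g)+\text{operators lowering the degree by more than }k.\tag{6.1}$$

It follows that *if $r\in\mathcal F$ vanishes in $\mathcal A$, its part $r_k$ of highest degree vanishes in $\mathcal N_{\min}$.* Suppose not. Then some $q\in\mathcal T$ of degree $k$ pairs nontrivially with the image of $r_k$, so $q\triangleright r_k$ is a nonzero polynomial in $t$. Since $K$ shifts $t$ by $-1$, multiplying $q$ by a power of $1-K$ makes this polynomial a nonzero constant. Write $q$ as a homogeneous polynomial in the generators. By (6.1), $q(\hat g)\triangleright r$ is that same constant. Hence $1=0$ in $\mathcal A$, a contradiction.

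Thus $\mathcal N_{\min}$ is the smallest enlarged spacetime: it is a quotient of the associated graded algebra of the subalgebra generated by $t,x_i,\chi$ in any other. Sec. 5 a) and b) now give the assertions of (B) about $\mathcal A$.

Similarly, suppose that a polynomial in the $\hat g$ vanishes in $\mathcal E$. By (6.1), its part of lowest degree, evaluated at the $g$, annihilates $\mathcal F\otimes\Sigma$ and hence $\mathcal N_{\min}\otimes\Sigma$. For $n\ge2$, Sec. 5 a) then excludes any relation between $\hat V_1$ and $[\hat V_1,\hat V_2]$.

For $n=1$, $\mathcal T$ acts faithfully on $\mathcal N_{\min}=\tilde{\mathcal N}$, and the $(\operatorname{ad}V)^kX$ are algebraically independent by (3.1). The ordered monomials in the infinitely many elements $(\operatorname{ad}\hat V)^k\hat X$ are therefore linearly independent, so $\mathcal E$ has infinite Gelfand–Kirillov dimension. This completes the proof of (B).

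## 7. Extensions of the $\tilde\kappa$-Galilei Lie bialgebra

Deformations given by formal power series in $1/\tilde\kappa$ are covered by looking at their first order. The Galilei Lie algebra $\mathfrak g$, with $[V_i,X_t]=X_i$, inherits from (2.3) the cocommutator

$$\delta X_t=\delta J_{ij}=0,\qquad \delta X_i=X_i\wedge X_t,\qquad \delta V_i=V_i\wedge X_t+X_j\wedge J_{ij}.\tag{7.1}$$

Let $\mathfrak b$ be its central extension with $[V_i,X_j]=-\delta_{ij}\Xi$. The hypothesis of (C) says that a surjection of Lie bialgebras $\mathfrak e\to\mathfrak g$ lifts to a Lie algebra map $\mathfrak e\to\mathfrak b$.

Put $\mathfrak e^0=\mathfrak e$, let $\mathfrak e^1$ be the preimage of the span of the $V_i,X_i$, and put $\mathfrak e^{k+1}=[\mathfrak e^1,\mathfrak e^k]$ for $k\ge1$. Since $\mathfrak e^1$ is an ideal and a coideal, the cocycle condition gives $\delta\mathfrak e^k\subset\sum_j\mathfrak e^j\otimes\mathfrak e^{k-j}$. The associated graded space is thus a Lie bialgebra, which still maps to $\mathfrak b$ and onto $\mathfrak g$.

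The kernel of these maps in degree one generates an ideal, which is a coideal and is sent to zero in $\mathfrak b$. Let $\mathfrak e'$ be the quotient. It is a graded Lie bialgebra generated in degrees zero and one, where it coincides with $\mathfrak g$.

Form the Drinfeld double $\mathfrak d=\mathfrak e'\oplus\mathfrak e'^*$, using the graded dual. Its mixed bracket is

$$[y,a]=\operatorname{ad}^*_ya+(a\otimes\mathrm{id})\,\delta y.\tag{7.2}$$

Let $t,x_i,\chi\in\mathfrak e'^*$ be the pullbacks of the basis elements of $\mathfrak b^*$ dual to $X_t,X_i,\Xi$. The derivation $\operatorname{ad}t$ multiplies the generators of $\mathfrak e'$ by their degrees, and hence does so on all of $\mathfrak e'$. By duality, $[t,x_i]=-x_i$ and $[t,\chi]=-2\chi$. The remaining relations (5.2), with $D=-t$, follow directly from (7.1) and (7.2). They imply

$$[V_1,(\operatorname{ad}x_1)^k\chi]=\tfrac12k(k+3)\,(\operatorname{ad}x_1)^{k-1}\chi,\qquad k\ge1.\tag{7.3}$$

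All the elements $(\operatorname{ad}x_1)^k\chi$ are therefore nonzero. They have different degrees, so $\mathfrak e'$ and $\mathfrak e$ are infinite-dimensional.

For $n\ge2$, eq. (5.4) holds in $\mathcal U(\mathfrak d)$. By the Poincaré–Birkhoff–Witt theorem, $\mathbb C[H_1,H_2]$ meets trivially the left ideal generated by the part of $\mathfrak e'$ of positive degree. Since $B$ is nonsingular, the words in $E_1,E_2$ are linearly independent. The rotation argument of Sec. 5 a) then shows that $V_1$ and $[V_1,V_2]$ generate a free Lie subalgebra of $\mathfrak e'$. So do their lifts in $\mathfrak e$, because the lowest-degree part of a relation between them would hold in $\mathfrak e'$. This proves (C).

## 8. Conclusions and outlook

The interpretation of the additional one-form as the differential of a coordinate dual to the mass does hold on $\tilde\kappa$-Newtonian spacetime. It requires a noncentral mass, noncommuting boosts for $n\ge2$, and infinitely many coordinates, which arise as commutators of $\chi$ with the $x_i$. The obstruction of [7,8] thus persists for every finite-dimensional classical limit, although it disappears for infinite-dimensional ones. In three space dimensions every massive extension and every enlarged spacetime has exponential growth, the fastest that a finitely generated algebra allows.

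We have not found a complete set of relations for $\mathcal N_{\min}$ when $n\ge2$. By Sec. 5, none involves only $\chi$ and one space coordinate, but some involve $\chi$ and all of them. It would also be interesting to decompose the tensor products of the massive representations of [8], which the coproduct of $\tilde{\mathcal G}$ now defines.

## Appendix A: Contragredient Lie algebras

We state the results of [15] and [16] needed in the text. Let $A$ be a symmetric invertible complex matrix. Let $\tilde{\mathfrak g}(A)$ be generated by $E_r,F_r$ and commuting $H_r$, with

$$[E_r,F_s]=\delta_{rs}H_r,\qquad [H_r,E_s]=A_{rs}E_s,\qquad [H_r,F_s]=-A_{rs}F_s.$$

The $E_r$ generate a free Lie algebra, and so do the $F_r$. There is a largest ideal $\mathfrak r$ meeting the span of the $H_r$ trivially ([16], Theorem 1.2). For a nonzero vector $\mathbf k$ of nonnegative integers, put

$$C(\mathbf k)=\sum_rA_{rr}k_r-\sum_{r,s}A_{rs}k_rk_s.$$

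The following hold.

a) The ideal $\mathfrak r$ is generated by its components of multidegree $\pm\mathbf k$ with $C(\mathbf k)=0$ and $\sum_rk_r>1$ ([16], Proposition 9.11).

b) The Verma module over $\tilde{\mathfrak g}(A)/\mathfrak r$ generated by $v$, with $E_rv=0$ and $H_rv=\lambda_rv$, is irreducible if $2\sum_rk_r\lambda_r+C(\mathbf k)\ne0$ for all $\mathbf k$ ([16], Proposition 9.9 a).

For the matrix in (5.3),

$$C(\mathbf k)=2k_1(k_1+2k_2-1)\ge0,$$

with equality only for $\mathbf k=(1,0)$ and $\mathbf k=(0,k_2)$. A free Lie algebra has no component of multidegree $(0,k_2)$ with $k_2>1$, so $\mathfrak r=0$ by a). The vectors $u(F)v$, with $u$ running over all words, are then a basis of the Verma module.

For $(\lambda_1,\lambda_2)=(1,2)$ this module is irreducible by b). No nonzero combination of the $u(F)v$ of total weight $k$ can therefore be annihilated by all the $u'(E)$ of that weight. Since $u'(E)u(F)v=B_{u'u}(1,2)v$, we conclude that $\det B(1,2)\ne0$.
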